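\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cm}{\mathbf{x}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

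\begin{document}

\title{\bf THE DIRECT CAUCHY THEOREM\\ AND SZEG\H{O} ASYMPTOTICS ON\\ ALMOST EVERY PARREAU--WIDOM SET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.}
Szeg\H{o} asymptotics and almost periodicity on a Parreau--Widom set $E\subset\R$ rest on an extra hypothesis, the direct Cauchy theorem. We prove that this hypothesis holds as soon as the local Widom sums of $E$ have a finite lower limit at each point, with no uniformity required. We turn this into an explicit test on the comb of $E$ and deduce that, for every summable sequence of slit heights, the direct Cauchy theorem holds for almost every choice of the slit positions. When the exceptional points have countable closure and the local sums grow at most like $\log^2$, we show that the direct Cauchy theorem is equivalent to a simple geometric condition of Wiener type. Neither of these two assumptions can be dropped, and the rate $\log^2$ is sharp.
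\end{quote}

\section{Introduction}
\label{intro}

This paper is about the hypothesis on which the spectral theory of infinite gap Jacobi matrices depends. Let
\[
E=[\alpha,\beta]\setminus\bigcup_{j\geq1}G_j
\]
be a regular compact set with gaps $G_j$. Put $\Om=\overline\C\setminus E$ and let $g$ be the Green's function of $\Om$ with pole at $\infty$. On the upper half-plane $\C_+$, the function $g$ is the real part of a conformal map $\psi$ onto a \emph{comb}
\begin{equation}
\label{comb}
\Pi=\{u+iv: u>0,\ 0<v<\pi\}\setminus\bigcup_j\{u+iv_j: 0<u\leq h_j\}.
\end{equation}
The set $E$ goes to the base $u=0$, and $G_j$ goes to the slit with \emph{position} $v_j$ and \emph{height} $h_j=\max_{G_j}g$. One calls $E$ a \emph{Parreau--Widom set} if $\sum_jh_j<\infty$. Conversely, any distinct positions and summable heights come from such a set, unique up to an affine map \cite{EY}. In spectral terms, the positions are the frequencies and the heights are the maxima of the Lyapunov exponent.

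Write $\mathcal T_E$ for the two-sided Jacobi matrices which have spectrum $E$ and are reflectionless on $E$, and $\mu_E$ for the equilibrium measure. The Szeg\H{o} class $\Sz(E)$ consists of the one-sided Jacobi matrices whose spectral measure $d\mu=f\,dt+d\mu_{\rm s}$ has essential support $E$ and obeys $\int\log f\,d\mu_E>-\infty$ and $\sum_kg(x_k)<\infty$, where the $x_k$ are the mass points outside $E$. The following theorem is due to Sodin and Yuditskii \cite{SY} (first assertion) and Christiansen \cite{C} (second assertion). For homogeneous sets, see also Peherstorfer and Yuditskii \cite{PY}.

\begin{theorem}
\label{known}
Let $E$ be a Parreau--Widom set for which the direct Cauchy theorem holds. Then all elements of $\mathcal T_E$ are almost periodic. For each $J=\{a_n,b_n\}\in\Sz(E)$ there is a unique $J'=\{a_n',b_n'\}\in\mathcal T_E$ with
\[
|a_n-a_n'|+|b_n-b_n'|\to0,
\]
and the ratio of the orthonormal polynomials of $J$ and $J'$ converges locally uniformly in $\overline\C\setminus[\alpha,\beta]$.
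\end{theorem}

The \emph{direct Cauchy theorem}, recalled in Section \ref{sec2}, is a property of the Hardy spaces of $\Om$. The same hypothesis underlies Szeg\H{o}--Widom asymptotics for Chebyshev polynomials \cite{CSYZ}. It can fail \cite{Has,NVY,Li}, and its failure is the source of the counterexamples to the Kotani--Last conjecture found by Volberg and Yuditskii \cite{VY}.

It is also hard to verify. The standard sufficient condition is that $E$ be \emph{homogeneous} in the sense of Carleson \cite{Car}, that is, $|E\cap(x-r,x+r)|\geq\eps r$ for all $x\in E$ and $r\leq1$. Poltoratski and Remling \cite{PR} introduced a pointwise version, \emph{weak homogeneity}, which asks only for positive upper density at each point. Yuditskii \cite{Y} showed that weak homogeneity does not imply the direct Cauchy theorem. He also gave non-homogeneous examples, with a single accumulation point of gaps, for which it holds. The absence of a usable geometric test is pointed out in \cite[Sect.~3]{C}.

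Our first result identifies a pointwise condition that does suffice. Let $g(\,\cdot\,,z)$ be the Green's function with pole at $z$, let $G_0=\overline\R\setminus[\alpha,\beta]$, and define the \emph{local Widom sum}
\begin{equation}
\label{W}
W(z)=\sum_{j\geq0}\ \max_{t\in G_j}g(t,z),\qquad z\in\C_+.
\end{equation}
It is finite for Parreau--Widom sets, and $W(x+iy)$ measures the Parreau--Widom condition near $x$ at scale $y$. We call
\[
X=\{x\in E: W(x+iy)\to\infty\text{ as }y\downarrow0\}
\]
the \emph{exceptional set}.

\begin{theorem}
\label{main}
Let $E$ be a Parreau--Widom set and suppose that
\begin{equation}
\label{liminf}
\liminf_{y\downarrow0}W(x+iy)<\infty\quad\text{for every }x\in E.
\end{equation}
Then the direct Cauchy theorem holds.
\end{theorem}

Both the bound and the scales may depend on $x$, and the scales may be arbitrarily sparse. For homogeneous sets, the estimates of Jones and Marshall \cite{JM} bound the Widom sums uniformly at all points and scales. In the other direction, \eqref{liminf} implies weak homogeneity (see Section \ref{sec2}).

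The lack of uniformity in \eqref{liminf} leads to our second result. It says that the direct Cauchy theorem is almost always a consequence of the Parreau--Widom condition.

\begin{theorem}
\label{ae}
Let $h_j>0$ be arbitrary numbers with $\sum_jh_j<\infty$. Then for almost every $(v_j)\in(0,\pi)^{\mathbb N}$, with respect to the product of normalized Lebesgue measures, the direct Cauchy theorem holds for the set with comb \eqref{comb}. Hence so do all conclusions of Theorem \ref{known}.

More generally, this is true almost surely whenever the $v_j$ are independent and have densities bounded by constants $A_j$ with $\sum_jA_jh_j<\infty$.
\end{theorem}

No decay of the heights beyond summability is assumed. The general form applies, for instance, when the slits of any given Parreau--Widom comb are displaced uniformly at random by at most $\eps_j$, where $\eps_j\to0$ slowly enough. The sets in Theorem \ref{ae} can be far from homogeneous. When $h_j=j^{-3/2}$, almost none of them is even uniformly perfect (see Section \ref{sec5}).

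The two theorems follow from four results:
\begin{itemize}
\item[(1)] if the direct Cauchy theorem fails, there is a nonzero Smirnov function $F$ on $\Om$ which vanishes at $\infty$ and has real, integrable boundary values (Proposition \ref{real});
\item[(2)] the singularities of such an $F$ lie in the closure of $X$ (Proposition \ref{removable});
\item[(3)] an explicit condition on the slits near $\psi(x)$ guarantees that $x\notin X$ (Theorem \ref{test});
\item[(4)] almost surely, this condition holds at \emph{all} points simultaneously (Proposition \ref{random}).
\end{itemize}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ae}]
Condition \eqref{liminf} says that $X=\emptyset$. If the direct Cauchy theorem failed, the function in (1) would be entire by (2). As it vanishes at $\infty$, it would be zero, a contradiction. This proves Theorem \ref{main}. By (3) and (4), the set $X$ is almost surely empty in the setting of Theorem \ref{ae}.
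\end{proof}

The test in (3) also applies to quasi-periodic combs. For one frequency it requires no Diophantine condition at all (Corollary \ref{qp}).

Condition \eqref{liminf} is not necessary. When there are few exceptional points, however, we can decide the matter completely.

\begin{theorem}
\label{wiener}
Let $E$ be a Parreau--Widom set. Suppose that $X$ has countable closure and that
\begin{equation}
\label{logsq}
W(x+iy)=O(\log^2y)\quad\text{as $y\downarrow0$, for each }x\in X.
\end{equation}
Then the direct Cauchy theorem holds if and only if
\begin{equation}
\label{wtest}
\int_E\frac{dt}{|t-x|}=\infty\quad\text{for every }x\in E.
\end{equation}
\end{theorem}

The necessity of \eqref{wtest} is known \cite{Has,NVY,Y}. Its sufficiency was proved in \cite[Thm.~6.3]{Y} for a special family of symmetric sets with one accumulation point of gaps. In Section \ref{sec6} we show that Theorem \ref{wiener} becomes false if $\log^2$ is replaced by any faster rate, or if countability is dropped. We do not obtain a necessary and sufficient condition for arbitrary Parreau--Widom sets.

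\section{Local Widom sums and real Smirnov functions}
\label{sec2}

From now on $E$ is a Parreau--Widom set. We first recall some standard facts; see \cite{SY} and \cite[Sects.~1--2]{VY}.

Let $\cm:\DD\to\Om$ be the universal covering map, with $\cm(0)=\infty$. Let $B$ be the Blaschke product with $|B|=e^{-g\circ\cm}$, and let $\Delta$ be the Blaschke product whose zeros lie over the critical points of $g$, with $\Delta(0)>0$. Their characters are denoted by $\chi_0$ and $\chi_\Delta$. The direct Cauchy theorem is the statement that
\begin{equation}
\label{DCT}
\int_0^{2\pi}\frac{\varphi(e^{i\theta})}{\Delta(e^{i\theta})}\frac{d\theta}{2\pi}=\frac{\varphi(0)}{\Delta(0)}
\end{equation}
for all $\varphi\in H^1(\DD)$ with character $\chi_\Delta$.

Harmonic measure $\omega_z$ of $\Om$ and Lebesgue measure on $E$ have the same null sets. The derivative $\psi'(z)=\int(z-t)^{-1}d\mu_E(t)$ is single-valued on $\Om$. Its boundary values on $E$ are purely imaginary, with $|\psi'|\,dt=\pi\,d\mu_E$, and $\psi'\circ\cm$ is $B\Delta$ times an outer function.

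A holomorphic function $F$ on $\Om$ is a \emph{Smirnov function} if $F\circ\cm$ belongs to the Smirnov class of $\DD$. Equivalently, $\log^+|F|$ has a harmonic majorant which is an increasing limit of bounded harmonic functions. The angular limits $F(t\pm i0)$ then exist a.e.\ on $E$ and correspond to the boundary values of $F\circ\cm$.

\begin{definition}
We denote by $\cR(E)$ the set of Smirnov functions $F$ on $\Om$ with $F(\infty)=0$ and $F(\bar z)=\overline{F(z)}$, whose boundary values $F(t):=F(t+i0)$ are real a.e.\ on $E$ and satisfy $\int_E|F(t)|\,dt<\infty$.
\end{definition}

For $F\in\cR(E)$ we have
\begin{equation}
\label{jensen}
\log|F(z)|\leq\int_E\log|F|\,d\omega_z,\qquad z\in\Om.
\end{equation}
When the gaps accumulate at one point only, the next result is essentially \cite[Lemma 6.1]{Y}.

\begin{proposition}
\label{real}
The direct Cauchy theorem holds if and only if $\cR(E)=\{0\}$.
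\end{proposition}

\begin{proof}
Let $0\neq F\in\cR(E)$, so that $F(z)\sim az^{-k}$ at $\infty$ with $a\neq0$ real. Then $\varphi=\Delta\cdot(z^{k-1}F/\psi')\circ\cm$ belongs to $H^1$ and has character $\chi_\Delta$. The quotient $\varphi/\Delta$ is purely imaginary on the circle and equals $a$ at the origin. So \eqref{DCT} fails.

For the converse we use the following facts from \cite[Sects.~2.3--2.5]{VY}. For each character $\chi$, the space $\hat H^2(\chi)$ of all $H^2$ functions with character $\chi$ has a distinguished closed subspace $\check H^2(\chi)$. The direct Cauchy theorem holds if and only if the two coincide for all $\chi$. Let $\hat e^\chi$ and $\check e^\chi$ be their normalized reproducing kernels at $0$, so that $\hat e^\chi(0)\geq\check e^\chi(0)>0$. In either space, the functions $B^ne^{\chi\chi_0^{-n}}$, $n\geq0$, form an orthonormal basis. Finally, with $\chi'=\chi^{-1}\chi_\Delta$,
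\begin{equation}
\label{dual}
\hat e^{\chi'}=\Delta\,\overline{\check e^\chi},\qquad \check e^{\chi'}=\Delta\,\overline{\hat e^\chi}\qquad\text{a.e.\ on }\partial\DD.
\end{equation}

Suppose that the direct Cauchy theorem fails. In view of the bases, $\hat e^\chi\neq\check e^\chi$ for some $\chi$, and then $\hat e^\chi(0)>\check e^\chi(0)$. The function
\[
\varphi=\hat e^\chi\hat e^{\chi'}-\check e^\chi\check e^{\chi'}
\]
lies in $H^1$, has character $\chi_\Delta$, and satisfies $\varphi(0)>0$. By \eqref{dual}, $\varphi/\Delta=2i\im(\hat e^\chi\overline{\check e^\chi})$ on the circle. Hence $F_0\circ\cm=(\psi'\circ\cm)\varphi/\Delta$ defines a Smirnov function with real, integrable boundary values on both sides of $E$, and $F_0(z)\sim a/z$ with $a>0$. So $F_0(z)+\overline{F_0(\bar z)}$ is a nonzero element of $\cR(E)$.
\end{proof}

The sum \eqref{W} enters through the familiar link between Widom sums and entropy. Let $P_z(t)=\pi^{-1}\im z/|t-z|^2$ be the Poisson kernel of $\C_+$.

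We shall twice approximate $E$ by the finite gap sets $E_N=[\alpha,\beta]\setminus(G_1\cup\dots\cup G_N)$. Their Green's functions increase to those of $E$, their harmonic measures converge weakly, and their comb maps converge pointwise on $\C_+$ and in the gaps.

\begin{lemma}
\label{entropy}
For every $z\in\C_+$ and every Borel function $f\geq0$ on $\R$,
\begin{equation}
\label{gibbs}
\int f\,d\omega_z\leq W(z)+\log\int_\R e^{f}P_z\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $E$ has $N$ bounded gaps. Put
\begin{equation}
\label{Gamma}
\Gamma(\zeta)=g(\zeta,z)+g(\zeta,\bar z),\qquad R(\zeta)=\frac{(\zeta-z)(\zeta-\bar z)}{\im z}\,\frac{\partial\Gamma}{\partial\zeta}.
\end{equation}
Then $R$ is holomorphic on $\Om$, $|R(z)|=1$, and $d\omega_z=|R|P_z\,dt$ on $E$. Since $R$ is real in the gaps and imaginary on $E$, it is a polynomial of degree at most $N+1$ divided by the square root of the monic polynomial vanishing at the $2N+2$ band edges. It therefore has at most $N+1$ zeros in $\Om$. These are the maximum points of $\Gamma=2g(\,\cdot\,,z)$ in $G_0,\dots,G_N$. Jensen's formula gives $\int\log|R|\,d\omega_z=W(z)$, and by concavity of the logarithm,
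\[
\int(f-\log|R|)\,d\omega_z\leq\log\int_Ee^fP_z\,dt.
\]

In general, apply this to $E_N$, whose local Widom sums are at most $W$. Letting $N\to\infty$ proves \eqref{gibbs} for bounded continuous $f$. Lusin's theorem and monotone convergence give the general case.
\end{proof}

Taking for $f$ a large multiple of the indicator of $E$ gives $\int_EP_z\,dt\geq e^{-W(z)}$. This is why \eqref{liminf} implies weak homogeneity.

\section{Removable singularities}
\label{sec3}

We now come to the main analytic step.

\begin{proposition}
\label{removable}
Let $F\in\cR(E)$ and let $U\subset\R$ be open. If $F$ extends analytically to every point of $X\cap U$, then it extends analytically to every point of $U$.
\end{proposition}

The function $F$ may grow so fast near $\R$ that its jump is not a distribution. We shall regard the jump as a functional on a Gevrey class. At a scale where $W$ is bounded, this functional is controlled by the integral of a fixed $L^1$ function. A covering argument, of the kind used in Besicovitch's removability theorem and in the theory of gauge integrals, then shows that it vanishes.

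Assume that $F\neq0$. Let $\cM$ be the square of the Hardy--Littlewood maximal function of $|F|^{1/2}1_E$. The maximal theorem in $L^2$ shows that $\cM\in L^1(\R)$. For $z=x+iy\in\C_+$, put
\[
m(z)=\Bigl(\int_E|F|^{1/2}P_z\,dt\Bigr)^2.
\]
Then
\begin{equation}
\label{m}
m(z)\leq C\inf_{|t-x|\leq y}\cM(t)\leq\frac Cy\int_{x-y}^{x+y}\cM\,dt.
\end{equation}
Let $Q(x,y)$ denote the box $\{s+i\tau:|s-x|\leq2y,\ 0<\tau\leq y\}$.

\begin{lemma}
\label{growth}
With an absolute constant $C$,
\[
|F(s+i\tau)|\leq m(z)\exp\bigl\{C(1+W(z))\,y/\tau\bigr\}\quad\text{on }Q(x,y).
\]
\end{lemma}

\begin{proof}
Let $f=1_E\log(1+|F/m(z)|^{1/2})$ and $H(\zeta)=\int f\,d\omega_\zeta$. By \eqref{jensen}, $\log|F/m(z)|\leq2H$. Since $\int e^fP_z\,dt=2$, Lemma \ref{entropy} gives $H(z)\leq W(z)+\log2$. Harnack's inequality in $\C_+$ gives $H(s+i\tau)\leq CH(z)y/\tau$ on the box.
\end{proof}

Say that a real function $\varphi\in C^\infty(\R)$ has \emph{Gevrey constant} $L$ if $|\varphi^{(n)}|\leq L^n(n!)^{3/2}$ for all $n\geq0$. A \emph{test function} is a real multiple of such a function with compact support. We use an almost analytic extension in the manner of Dyn'kin \cite{Dy}.

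\begin{lemma}
\label{jump}
For every test function $\varphi$, the limit
\[
T(\varphi)=\lim_{\eps\downarrow0}\int\varphi(s)\im F(s+i\eps)\,ds
\]
exists. Given $L\geq1$, there are $C,c>0$ such that if $\varphi$ is supported in $[x-2y,x+2y]$ and has Gevrey constant $L/y$, then
\begin{equation}
\label{Tbound}
|T(\varphi)|\leq C\cE(x,y),\qquad
\cE(x,y):=\inf_{a\in\R}\ \frac1y\iint_{Q(x,y)}|F-a|\,e^{-cy^2/\tau^2}\,ds\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
By rescaling the variable we may take $y=1$. Fix a smooth even $\rho$ with $0\leq\rho\leq1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. Put $\rho_n(\tau)=\rho(2L\sqrt{n+1}\,\tau)$ and
\begin{equation}
\label{ext}
\tilde\varphi(s+i\tau)=\sum_{n\geq0}\varphi^{(n)}(s)\frac{(i\tau)^n}{n!}\rho_n(\tau).
\end{equation}
The $n$th term is at most $2^{-n}$ in modulus, so $\tilde\varphi$ is a continuous extension of $\varphi$. For $\tau\neq0$,
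\[
2\bar\partial\tilde\varphi=\sum_{n\geq0}\frac{(i\tau)^n}{n!}\Bigl\{\varphi^{(n+1)}(\rho_n-\rho_{n+1})+i\varphi^{(n)}\rho_n'\Bigr\}.
\]
Here the $n$th term is $O((n+1)^{3/2}2^{-n})$, and it vanishes unless $n+2\geq(4L\tau)^{-2}$. Hence $|\bar\partial\tilde\varphi|\leq Ce^{-c/\tau^2}$.

For real $a$, Stokes' theorem gives
\[
\int\varphi(s)\bigl(F(s+i\eps)-a\bigr)ds=2i\iint_{Q(x,1)}\bigl(F(\zeta+i\eps)-a\bigr)\bar\partial\tilde\varphi\,ds\,d\tau.
\]
By Lemma \ref{growth}, $|F|\leq C'e^{C'/\tau}$, so dominated convergence applies as $\eps\downarrow0$. Taking imaginary parts proves both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{removable}]
Fix a test function $\eta$ with $0\leq\eta\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $L_0$ be a Gevrey constant for it. We use Lemma \ref{jump} with $L=24L_0+1$.

\emph{Step 1. Choice of scales.}
Let $N$ be the set of points of $U$ to which $F$ does not extend analytically and at which either $\cM=\infty$ or $F$ has no real angular limit. Then $|N|=0$ and $N\subset E\setminus X$. We claim that
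\begin{equation}
\label{typical}
\liminf_{y\downarrow0}\cE(x,y)/y=0\quad\text{for }x\in U\setminus N.
\end{equation}
This is clear if $F$ is analytic at $x$. Otherwise $x\notin X$, so $W(x+iy)$ is bounded along some sequence $y\downarrow0$. Along it, $F(x+y\zeta)$ tends to the real angular limit for each $\zeta\in Q(0,1)$. By \eqref{m} and Lemma \ref{growth}, it is dominated by $C\cM(x)e^{C'/\im\zeta}$. So \eqref{typical} follows from dominated convergence.

Next write $N=\bigcup_kN_k$, where $\liminf_{y\downarrow 0}W(x+iy)<k$ on $N_k$. By \eqref{m} and Lemma \ref{growth}, there are constants $C_k$ such that each $x\in N_k$ admits arbitrarily small $y$ with
\[
\cE(x,y)\leq C_k\int_{x-y}^{x+y}\cM\,dt.
\]
Given $\eps>0$, choose open sets $U_k\supset N_k$ with $C_k\int_{U_k}\cM\,dt\leq\eps2^{-k}$, and put $w=\eps+\sum_{k\geq1}C_k\cM1_{U_k}$. Then \emph{every} $x\in U$ admits arbitrarily small $y$ with
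\begin{equation}
\label{gauge}
\cE(x,y)\leq\int_{x-y}^{x+y}w\,dt.
\end{equation}

\emph{Step 2. The jump vanishes.}
Let $\varphi$ have compact support in $U$ and Gevrey constant $L_\varphi\geq1$. Cover its support by finitely many intervals $I_k=(x_k-y_k,x_k+y_k)$ satisfying \eqref{gauge} and $y_k\leq1/L_\varphi$. After passing to a minimal subcover, no point lies in more than two of them. Order them so that $y_1\geq y_2\geq\cdots$. Following Harvey and Polking \cite{HP}, put $\eta_k(s)=\eta((s-x_k)/y_k)$ and
\[
\varphi_k=\varphi\,\eta_k\prod_{i<k}(1-\eta_i),\qquad\text{so that}\quad\varphi=\sum_k\varphi_k.
\]
For fixed $s$ and $l\geq0$, at most $12$ indices $i$ have $s\in\supp\eta_i$ and $2^ly_k\leq y_i<2^{l+1}y_k$. So the sum of $1/y_i$ over those $i\leq k$ with $s\in\supp\eta_i$ is at most $24/y_k$. By the Leibniz rule, Gevrey constants add under multiplication, and therefore $\varphi_k$ has Gevrey constant $L/y_k$. Now \eqref{Tbound} and \eqref{gauge} give
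\[
|T(\varphi)|\leq C\sum_k\int_{I_k}w\,dt\leq2C\eps\,(\operatorname{diam}\supp\varphi+3).
\]
As $\eps$ was arbitrary, $T(\varphi)=0$ for all test functions supported in $U$.

\emph{Step 3. Analytic continuation.}
Let $x\in U$, and take such a test function $\varphi$ equal to $1$ near $x$. Its extension \eqref{ext} equals $1$ in a complex neighbourhood of $x$. Apply the Cauchy--Pompeiu formula to $F(\zeta\pm i\eps)\tilde\varphi(\zeta)$ in the two half-planes, add, and let $\eps\downarrow0$. For nonreal $z$ near $x$ we get
\[
F(z)=\frac1\pi T\Bigl(\frac{\varphi}{\,\cdot-z}\Bigr)+\frac1\pi\iint\frac{F\,\bar\partial\tilde\varphi}{z-\zeta}\,ds\,d\tau,
\]
where $T$ is extended by complex linearity. The first term vanishes by Step 2, and the second is analytic near $x$.
\end{proof}

\section{Green's functions on the comb}
\label{sec4}

In this section we estimate $W$ in terms of the slits. For $v\in[0,\pi]$ and $r>0$, put
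\begin{equation}
\label{theta}
\theta_j(v,r)=\frac{r\min\{h_j,\ r+|v-v_j|\}}{(r+|v-v_j|)^2}.
\end{equation}
We call the sides $v=0$ and $v=\pi$ of the comb its \emph{walls} and assign them infinite height.

\begin{definition}
A point $v\in[0,\pi]$ is \emph{good} if there are $M\geq1$ and arbitrarily small $r>0$ such that
\begin{itemize}
\item[(a)] $\sum_j\theta_j(v,r)\leq M$, and
\item[(b)] at most one of the slits and walls within distance $r$ of $v$ is higher than $Mr$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{test}
If $x\in E$, $\psi(x)=iv$, and $v$ is good, then $x\notin X$. In particular, the direct Cauchy theorem holds if every $v\in[0,\pi]$ is good.
\end{theorem}

We begin with an identity. For $u>0$, the function $\min(g,u)$ is bounded and superharmonic on $\Om$ and vanishes on $E$. It is thus the Green potential of its Riesz measure, which is $dv/2\pi$ on each half of the level curve $g=u$. With $\Gamma$ as in \eqref{Gamma}, this reads
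\begin{equation}
\label{mean}
\int_0^\pi\Gamma\bigl(\psi^{-1}(u+iv)\bigr)\,dv=2\pi\min\{u,g(z)\}.
\end{equation}
The identity also holds for real $z\in\Om$.

The next lemma says that no arrangement of slits can slow down the decay of the Green's function that one sees in a half-plane.

\begin{lemma}
\label{decay}
Let $a\in G_j$ with $j\geq1$, let $z\in\C_+$, and put $D=|\im\psi(z)-v_j|$. If $D>8g(z)$, then
\[
g(z,a)\leq C\,\frac{g(z)\min\{g(a),D\}}{D^2}
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By approximation with $E_N$, we may assume that there are finitely many gaps. Put $h=\min\{g(a),D\}$ and $V=g(\psi^{-1}(\cdot),a)$. On $\Pi$ we use the coordinates $u$ and $s=\pm(v-v_j)$, with the sign chosen so that $\psi(z)$ has $s=D$. The function $V$ vanishes on the base. By symmetry, its normal derivative vanishes on the slits and walls, away from the pole. By \eqref{mean},
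\begin{equation}
\label{L1}
\iint_{\Pi\cap\{u<D\}}V\,du\,ds\leq\pi hD.
\end{equation}

\emph{Step 1. Monotonicity.}
Put $q=g(\,\cdot\,,a)/g$ on $\R\setminus E$. In the interior of $E$ put $q=d\omega_a/d\mu_E$, which is the ratio of the normal derivatives of the same two functions. We claim that
\begin{equation}
\label{mono}
q(t)\geq q(b)\quad\text{if $b\in\R\setminus E$ and $t$ lies between $a$ and $b$}.
\end{equation}
If not, choose $\lambda$ with $q(t)<\lambda<q(b)$ and let $f=g(\,\cdot\,,a)-\lambda g$. By the maximum principle, each component of $\{f>0\}$ contains $a$. So a path joins $a$ to $b$ in this set, and by symmetry we may take it in the closed upper half-plane. Together with its mirror image it winds around $t$. By the minimum principle, $f\geq0$ near $t$. This contradicts $q(t)<\lambda$.

\emph{Step 2. Harmonic measure far from the pole.}
Let $\phi=\phi_1(s/D)\phi_2(u/D)$. Here $\phi_1$ is smooth and nondecreasing, equal to $0$ on $(-\infty,\frac18]$ and to $1$ on $[\frac14,\infty)$, while $\phi_2\geq0$ is smooth, vanishes on $[1,\infty)$, and has $\phi_2(0)=1$. Green's formula in $\Pi$ gives
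\[
\iint_\Pi V\,\nabla^2\phi=\pi\int_E(\phi\circ\psi)\,d\omega_a+\sum_k\int_0^{h_k}(V_k^--V_k^+)\,\partial_s\phi\,du,
\]
where $V_k^-$ and $V_k^+$ are the values of $V$ on the faces of the $k$th slit that look towards smaller and larger $s$, respectively. Only slits with $s>0$ contribute. Of two points at the same height on such a slit, the one on the first face corresponds to a point nearer to $a$. So $V_k^-\geq V_k^+$ by \eqref{mono}, and the sum is nonnegative.

Let $A$ be the part of $E$ where $D/4\leq s\leq D/2$. From \eqref{L1} we obtain $\omega_a(A)\leq Ch/D$, while $\mu_E(A)=D/4\pi$. Hence $q\leq\lambda:=C'h/D^2$ somewhere in the interior of $A$. By \eqref{mono}, $V\leq\lambda u$ on the whole part of $\partial\Pi$ where $s>D/2$.

\emph{Step 3. Passing to the interior.}
The function $(V-\lambda u)^+$, extended by zero outside $\Pi$, is subharmonic in the half-plane $s>D/2$. By \eqref{L1} and the sub-mean value inequality, it is at most $Ch/D$ in the disc of radius $D/4$ about $(u,s)=(0,D)$. It vanishes for $u\leq0$. Comparison with harmonic measure in the half-disc shows that it is at most $Chu/D^2$ at $(u,D)$ when $u<D/8$. Adding $\lambda u$ completes the proof.
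\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Take a small $r$ satisfying (a) and (b). Constants in this proof may depend on $M$. By (b), one of the intervals $(v-r,v)$ and $(v,v+r)$, call it $I$, lies in $(0,\pi)$ and carries no slit higher than $Mr$. If there is a slit or wall at $v$ itself, it is higher than $Mr$ for small $r$ and is the only such one nearby. In that case we take $I$ on the side from which $x$ is reached. Let $w$ have real part $(M+1)r$ and imaginary part equal to the midpoint of $I$. The disc of radius $r/2$ about $w$ lies in $\Pi$. Put $z=\psi^{-1}(w)$.

We first show that $W(z)\leq C$. By \eqref{mean} with $u=g(z)$ and Harnack's inequality, $\Gamma\circ\psi^{-1}\leq C$ on the circle of radius $r/4$ about $w$. On this circle $u\geq r$. The maximum principle therefore gives
\[
g(t,z)\leq C\min\{1,g(t)/r\},\qquad t\in\R.
\]
So $G_0$ contributes at most $C$ to \eqref{W}, and a gap with $|v-v_j|\leq20(M+1)r$ contributes at most $C\theta_j(v,r)$. For all other gaps, the same bound $C\theta_j(v,r)$ follows from Lemma \ref{decay}. By (a), $W(z)\leq C$.

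Next we locate $z$. Consider the polygonal path which goes from $w$ to $(M+1)r+i(v+2r)$ and then to $-r+i(v+2r)$. With probability at least $c>0$, Brownian motion from $w$ follows this path to its end within distance $r/4$. In doing so it leaves $\Pi$. It exits either at a point with imaginary part greater than $v$, or, when $I=(v-r,v)$, on the face of a slit or wall at $v$ that rises from $\psi(x)$. All such exit points correspond to $(-\infty,x)$, since $\im\psi$ is nonincreasing on $\R$. The path with $v-2r$ in place of $v+2r$ treats $(x,\infty)$ in the same way.

By conformal invariance, both half-lines have harmonic measure at least $c$ in $\C_+$ as seen from $z$. Thus $z$ lies in a fixed cone $|z-x|\leq C\im z$. As $r\to0$ we have $g(z)\to0$, and hence $z\to x$. Each $g(t,\cdot\,)$ with $t$ in a gap is positive and harmonic in $\C_+$. So Harnack's inequality gives $W(x+i\im z)\leq CW(z)\leq C'$, and $x\notin X$. The last assertion follows from Theorem \ref{main}.
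\end{proof}

As a first application, consider combs whose positions are the gap labels of a quasi-periodic operator. Write $\|\cdot\|$ for the distance to $\Z$ and $\{\cdot\}$ for the fractional part. A vector $\xi\in\R^d$ is called \emph{non-singular} if
\[
\limsup_{N\to\infty}\ N^d\min_{0<|k|\leq N}\|k\cdot\xi\|>0.
\]
Almost every vector is non-singular. When $d=1$, so is \emph{every} irrational number, as one sees by taking $N+1$ to be a continued fraction denominator.

\begin{corollary}
\label{qp}
Let $\xi\in\R^d$ be non-singular. Suppose that the slits have positions $\pi\{k\cdot\xi\}$, with $k$ ranging over a subset of $\Z^d\setminus\{0\}$, and heights $O(|k|^{-p})$ for some $p>2d$. Then the direct Cauchy theorem holds.
\end{corollary}

\begin{proof}
For infinitely many $N$, the walls and the slits with $|k|\leq N/2$ are at least $cN^{-d}$ apart. Take $r=N^{-d}/\log N$ and any $v$. Since $\theta_j\leq r/(r+|v-v_j|)$, these slits contribute at most $2+CrN^d\log N=O(1)$ to the sum in (a). For large $N$, at most one of these slits and walls lies within distance $r$ of $v$. The remaining slits have total height $O(N^{d-p})=o(r)$, and $\theta_j\leq h_j/r$. So $v$ is good.
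\end{proof}

\section{Random combs}
\label{sec5}

For a fixed $v$, it is easy to see that $v$ is almost surely good. The difficulty is to treat all $v$ at once, because a random comb may well contain infinitely many pairs of slits that are much closer than their heights. We show that such coincidences cannot be chained together through all scales.

\begin{proposition}
\label{random}
Let the $v_j$ be independent, with densities bounded by $A_j$, and suppose that $\sum_jA_jh_j<\infty$. Then, almost surely,
\begin{equation}
\label{zero}
\liminf_{r\downarrow0}\sum_{j:\,v_j\neq v}\theta_j(v,r)=0\quad\text{for every }v\in[0,\pi].
\end{equation}
In particular, almost surely every $v\in[0,\pi]$ is good.
\end{proposition}

\begin{proof}
The positions are almost surely distinct. The last assertion follows from \eqref{zero}, because $\theta_j\leq1$ always, while $\theta_j\geq1/4$ if $|v-v_j|\leq r\leq h_j$.

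We shall use three consequences of \eqref{theta}:
\begin{gather}
\label{t1}
\theta_j(v,r)\leq\min\Bigl\{\frac{h_j}r,\frac r{|v-v_j|}\Bigr\},\qquad \mathbb E\,\theta_j(v,r)\leq2A_jh_j,\\
\label{t2}
\theta_j(v,r)\leq4\theta_j(v^*,r)\quad\text{if }|v-v^*|\leq r.
\end{gather}
By independence and dominated convergence, $\mathbb E\sum_{j\neq k}\theta_j(v_k,r)\to0$ as $r\downarrow0$. So Fatou's lemma gives \eqref{zero} at the countably many points $v=v_k$.

Put $r_m=2^{-m}$ for $m\geq0$ and fix $\gamma>0$. Call a point $v\notin\{v_j\}$ \emph{bad} if $\liminf_m\sum_j\theta_j(v,r_m)>4\gamma$. It suffices to show that almost surely there is no bad point. Choose $\de\in(0,\frac12)$ with $e^{-\gamma/(12\de)}\leq1/4$. A bad point remains bad when finitely many slits are discarded. We may therefore assume that $\eps:=2\sum_jA_jh_j$ satisfies
\[
\eps\leq\gamma/4,\qquad 6e\eps<\de^2.
\]

Say that slit $j$ is \emph{active} for $v$ at scale $m$ if $\de|v-v_j|\leq r_m\leq h_j/\de$. These scales form a finite, possibly empty, interval of integers $[t_j,b_j]$. Its left end $t_j$ is the least $m$ with $r_m\leq h_j/\de$, so it is not random and does not depend on $v$. A scale is \emph{free} for $v$ if no slit is active there.

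\emph{Step 1. Free scales are costly.}
Fix $n$, a grid point $v^*\in r_n\Z\cap[0,\pi]$, a set of scales $S\subset\{0,\dots,n\}$, and a set $\Lambda$ of $K\geq0$ indices. Let $Y_j$ be the sum of $\theta_j(v^*,r_m)$ over those $m\in S$ for which
\begin{equation}
\label{inactive}
r_m>h_j/\de\quad\text{or}\quad r_m<2\de|v^*-v_j|.
\end{equation}
The $Y_j$ are independent. Summing two geometric series in \eqref{t1} gives $Y_j\leq6\de$, and also $\sum_j\mathbb EY_j\leq\eps|S|$. Consider the event
\[
\mathcal B(v^*,S,\Lambda)=\Bigl\{\sum_{j\notin\Lambda}Y_j\geq\gamma|S|-6\de K\Bigr\}.
\]
It is independent of the positions $v_j$ with $j\in\Lambda$. Apply Markov's inequality to the exponential of $\sum_{j\notin\Lambda}Y_j/(6\de)$, using $e^t\leq1+2t$ on $[0,1]$. This yields
\begin{equation}
\label{chernoff}
\mathbb P\bigl(\mathcal B(v^*,S,\Lambda)\bigr)\leq\exp\Bigl\{K-\frac{(\gamma-2\eps)|S|}{6\de}\Bigr\}\leq e^K4^{-|S|}.
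\end{equation}

Now suppose that $|v-v^*|\leq r_n$, and that every $m\in S$ is free for $v$ and satisfies $\sum_j\theta_j(v,r_m)>4\gamma$. Then \eqref{inactive} holds for all $j$ and all $m\in S$. By \eqref{t2}, $\sum_jY_j\geq\gamma|S|$. So $\mathcal B(v^*,S,\Lambda)$ occurs, whatever $\Lambda$ is.

\emph{Step 2. Bad points whose scales are eventually free.}
If there is such a point, then for some $m_0$ and every $n\geq m_0$, one of the events $\mathcal B(v^*,\{m_0,\dots,n\},\emptyset)$ occurs. There are at most $5/r_n$ grid points. By \eqref{chernoff}, the probability for given $m_0$ is at most $5\cdot2^n4^{m_0-n}$, which tends to $0$.

\emph{Step 3. The remaining bad points.}
Let $v$ be bad with infinitely many scales that are not free. Let $b(m)$ be the largest $b_j$ among the slits which are active at some scale and have $t_j\leq m$. For large $m$, this function is finite, nondecreasing and unbounded. Choose $m_0$ so large that this is the case, and $\sum_j\theta_j(v,r_m)>4\gamma$, for all $m\geq m_0$. Let $m_1<m_2<\cdots$ be the scales beyond $m_0$ at which $b$ jumps. Choose slits $j_i$ with $t_{j_i}=m_i$ and $b_{j_i}=b(m_i)$, and put
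\[
e_i=\min\{b_{j_i}+1,\ m_{i+1}\},\qquad s_i=m_{i+1}-e_i\geq0.
\]
The $s_i$ scales in $[e_i,m_{i+1})$ are free, these runs are disjoint, and $|v-v_{j_i}|\leq2r_{e_i}/\de$.

Fix $K\geq2$, let $n=m_K$, and let $v^*$ be a grid point within $r_n$ of $v$. Since $r_{e_i}=2^{s_i}r_{m_{i+1}}\leq2^{s_i}h_{j_{i+1}}/\de$, we have
\begin{equation}
\label{chain}
|v^*-v_{j_i}|\leq3\cdot2^{s_i}h_{j_{i+1}}\de^{-2}\quad(i<K),\qquad|v^*-v_{j_K}|\leq2r_n/\de.
\end{equation}
Moreover, $\mathcal B(v^*,S,\Lambda)$ occurs with $\Lambda=\{j_1,\dots,j_K\}$ and $S$ the union of the first $K-1$ runs.

The data $j_1,\dots,j_K$ and $s_1,\dots,s_{K-1}$ determine $n$ and $S$. For fixed data and fixed $v^*$, independence and \eqref{chernoff} bound the probability that \eqref{chain} and $\mathcal B(v^*,S,\Lambda)$ both occur by
\[
\frac{4A_{j_K}r_n}{\de}\,e^K\prod_{i<K}\bigl(6A_{j_i}h_{j_{i+1}}\de^{-2}\,2^{-s_i}\bigr).
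\]
Sum over $v^*$, over the $s_i$, and over $j_2,\dots,j_K$, keeping $j_1$ fixed. The result is at most
\[
\frac{20eA_{j_1}}{\de}\Bigl(\frac{6e\eps}{\de^2}\Bigr)^{K-1},
\]
which tends to $0$ as $K\to\infty$. There are only countably many choices of $j_1$. So almost surely there is no bad point.
\end{proof}

This completes the proof of Theorem \ref{ae}. We close the section by justifying the remark made after it. Let $h_j=j^{-3/2}$ and let the positions be uniformly distributed. With probability tending to $1$ as $N\to\infty$, two of the first $N$ positions lie within $N^{-7/4}$ of each other, while no three of the first $2N$ do. Almost surely, this happens for infinitely many $N$. The part of the comb between these two slits with $h_{2N}<u<h_N$ is then a rectangle free of slits, with aspect ratio at least $cN^{1/4}$. Its preimage, doubled across $\R$, is a ring domain of modulus at least $c'N^{1/4}$ which separates $E$. Hence $E$ is not uniformly perfect, and in particular it is not homogeneous.

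\section{The Wiener test and its sharpness}
\label{sec6}

We need two classical results. The first is a special case of the Levinson--Sj\"oberg theorem \cite{Do}: the subharmonic functions on a domain that are bounded above by $1/|\im z|$ are uniformly bounded above on each compact subset. The second is due to Hayman \cite{Hay}. Let $\Phi$ be a transcendental entire function whose maximum modulus satisfies $\log M(R)=O(\log^2R)$. Then $\log|\Phi(\zeta)|\sim\log M(|\zeta|)$ as $\zeta\to\infty$ outside a union of discs which subtend angles of finite sum at the origin.

\begin{proof}[Proof of Theorem \ref{wiener}]
For $x\in E$, regularity gives $\log|z-x|=g(z)+\int\log|t-x|\,d\omega_z(t)$. So $1/(z-x)$ is a Smirnov function. If the integral in \eqref{wtest} converges at $x$, this function lies in $\cR(E)$, and the direct Cauchy theorem fails by Proposition \ref{real}.

Conversely, suppose that it fails, and take $0\neq F\in\cR(E)$. By Proposition \ref{removable}, the singular set of $F$ is a nonempty compact subset of $\overline X$. Being countable, it has an isolated point $x$. The same proposition shows that $x\in X$. Write
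\[
F(z)=\Phi\bigl(1/(z-x)\bigr)+O(1)\quad\text{near }x,
\]
with $\Phi$ entire and nonconstant. By \eqref{logsq}, \eqref{m} and Lemma \ref{growth}, for small $y$ we have
\[
\log|F(z)|\leq C\,\frac{y\log^2y}{|\im z|}\quad\text{when }y/4<|z-x|<y.
\]
After rescaling, the Levinson--Sj\"oberg theorem gives $\log|F|\leq C\log^2y$ on $|z-x|=y/2$. So the maximum modulus of $\Phi$ satisfies $\log M(R)=O(\log^2R)$.

It follows that $|\Phi(\zeta)|\geq c|\zeta|$ for all real $\zeta$ of large modulus outside a set of finite logarithmic measure. This is trivial if $\Phi$ is a polynomial, and it is a consequence of Hayman's theorem otherwise. Thus $1/|t-x|\leq C(1+|F(t)|)$ near $x$, except on a set over which $dt/|t-x|$ has finite integral. As $F$ is integrable on $E$, \eqref{wtest} fails at $x$.
\end{proof}

A weakly homogeneous set satisfies \eqref{wtest}. So the next theorem shows that both hypotheses of Theorem \ref{wiener} are needed. Part (a) is a quantitative refinement of the counterexample in \cite[Sect.~5]{Y}.

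\begin{theorem}
\label{sharp}
There are weakly homogeneous Parreau--Widom sets for which the direct Cauchy theorem fails and which have either of the following properties.
\begin{itemize}
\item[(a)] $X=\{0\}$ and $W(iy)=O(\kappa(y)\log^2y)$, where $\kappa$ is any prescribed function tending to $\infty$ as $y\downarrow0$.
\item[(b)] $W(x+iy)=O\bigl((\log\log\frac1y)^2\bigr)$ for every $x\in X$.
\end{itemize}
\end{theorem}

Both sets come from one construction. Let $K$ be a compact set with
\[
0\in K\subset\mathcal C:=\Bigl\{\sum_{l\geq1}\epsilon_l8^{-l}:\epsilon_l\in\{0,1\}\Bigr\},
\]
and put $d(z)=\dist(z,K)$. The \emph{Whitney intervals} are the maximal closed dyadic intervals $I\subset[-1,1]$ with $\dist(I,K)\geq10|I|$. They tile $[-1,1]\setminus K$ and satisfy $\dist(I,K)\leq21|I|$. Let $b_n$ be the number of those of length $2^{-n}$.

Take integers $a_n\geq1$, and for each Whitney interval of length $2^{-n}$ take a number $\ell_I\in[e^{-a_n},1]$. Cut $I$ into $a_n$ equal pieces, and from each piece keep the concentric closed subinterval of relative length $\ell_I$. Let $E$ be the union of $K$ and all these subintervals.

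\begin{lemma}
\label{whitney}
Suppose that $a_n+b_n=O(n^3)$. Then $E$ is a Parreau--Widom set and $X\subset K$. There is $\gamma>0$ such that for $x\in K$ and small $y$,
\begin{equation}
\label{Wex}
W(x+iy)\leq C+C\sum_na_nb_n2^{-\gamma|n-\log_2(1/y)|}.
\end{equation}
Every $F$ which is holomorphic on $\overline\C\setminus K$ and obeys $\log|F|\leq C\log^3(2+1/d)$ is a Smirnov function on $\Om$.
\end{lemma}

\begin{proof}
Normalized length on $E\cap I$ has logarithmic energy at most $\log(1/|I|)+C+a_n^{-1}\log(a_n/\ell_I)$. So $E\cap I$ has capacity at least $c|I|$. Since $\mathcal C$ is porous, every annulus $\rho\leq|\zeta-x|\leq2\rho$ with $x\in K$ and $\rho\leq1/4$ contains a Whitney interval of length at least $c\rho$. Brownian motion therefore meets $E$ with probability bounded below each time it passes one dyadic scale around $x$. Consequently, the probability of getting from radius $R\leq1$ to radius $\rho<R$, or from $\rho$ to $R$, without meeting $E$ is at most $C(\rho/R)^\gamma$.

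It follows that $E$ is regular, and that $\max_Ig$ and $\mu_E(I)$ are $O(|I|^\gamma)$. Each $I$ meets at most $a_n+1$ gaps, so $\sum_jh_j<\infty$.

Let $z=x+iy$ with $x\in K$. The capacity bound gives $g(\,\cdot\,,z)\leq C$ outside the disc of radius $y/2$ about $z$. The crossing estimate then gives $g(\,\cdot\,,z)\leq C\min\{|I|/y,\,y/|I|\}^\gamma$ on $I$, which proves \eqref{Wex}.

Gaps accumulate only at $K$, and no point of $K$ is the endpoint of a gap. So if $x\in E\setminus K$ and $\psi(x)=iv$, the slit positions do not accumulate at $v$. Thus $v$ is good, and $x\notin X$ by Theorem \ref{test}.

Finally, let $H_n$ be the harmonic measure of $E\cap\{d\leq2^{1-n}\}$. Then $H_n\geq c$ where $d\leq2^{-n}$, and $H_n(\infty)=O(n^32^{-\gamma n})$. Hence $C+C\sum_nn^2H_n$ is a convergent sum of bounded positive harmonic functions which majorizes $\log^+|F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
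In both cases we construct a nonzero $F\in\cR(E)$, so that the direct Cauchy theorem fails by Proposition \ref{real}.

(a) Let $K=\{0\}$, so that $b_n=O(1)$. Choose positive integers $\kappa_n\uparrow\infty$ with $\kappa_{n+1}\leq\kappa_n+1$ and, for large $n$, $\kappa_n\leq\inf_{y\leq2^{1-n}}\kappa(y)$. Starting from $M_1=1$ and $r_0=1/8$, define
\[
r_k=2^{-n_k},\qquad N_k=n_kM_k,\qquad M_{k+1}=M_k+N_k,
\]
where the integer $n_k$ is so large that $\kappa_{n_k}\geq M_k$ and $N_kr_k\leq2^{-k}r_{k-1}$. Put
\[
F(z)=\frac1z\prod_{k\geq1}\Bigl(1-\frac{2r_k}z\Bigr)^{N_k}.
\]
On $[2r_k,3r_k]$ we have $|F|\leq2^{n_kM_k}3^{-N_k}\leq1$. If $|z|\geq2^{-n}$ with $n_k\leq n<n_{k+1}$, then
\[
\log|F(z)|\leq(n+1)M_{k+1}+2^{n+1}\sum_{l>k}N_lr_l\leq CnM_{k+1}\leq C'\kappa_nn^2,
\]
where we used $n_{k+1}2^{-n_{k+1}}\leq n2^{-n}$.

So we can choose $a_n=O(\kappa_nn^2)$ with $|F|\leq e^{a_n}$ on the Whitney intervals of length $2^{-n}$. Put $\ell_I=1$ if $I$ lies in some $[2r_k,3r_k]$, and $\ell_I=e^{-a_n}$ otherwise. Then $\int_E|F|\,dt\leq2$, and $F\in\cR(E)$ by Lemma \ref{whitney}. A Whitney interval containing $\frac52r_k$ lies in $[2r_k,3r_k]$ and has length at least $cr_k$, so $E$ is weakly homogeneous. The bound on $W$ follows from \eqref{Wex}. Lastly $X\subset\{0\}$, and $X\neq\emptyset$ by Theorem \ref{main}.

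(b) Write
\[
\frac{(z-2)^N}{z\prod_{i=1}^N(z-8^{-i})}=\int\frac{d\nu_N(t)}{z-t}.
\]
Here $\nu_N$ is a real signed measure of total mass $1$, and the left-hand side is at most $(2/3)^N$ in modulus on $[2,3]$. Starting from $V_0=1$, choose $N_k\geq1$ with $V_k(2/3)^{N_k}\leq2^{-k}$ and put $V_{k+1}=V_k\max\{\|\nu_{N_k}\|,N_k+1\}$. Having done so for all $k$, choose negative powers $r_k$ of $8$ successively so small that
\begin{equation}
\label{rk}
r_k\leq\frac{s_k^2}{8^{k+1}V_{k+1}^2},\qquad\log\log(1/r_k)\geq V_{k+2},
\end{equation}
where $s_0=1/8$ and $s_{k+1}=8^{-N_k}r_k$.

Let $\sigma_0$ be the unit mass at $0$, and let $\sigma_{k+1}$ be the convolution of $\sigma_k$ with the image of $\nu_{N_k}$ under $t\mapsto r_kt$. Then $\|\sigma_k\|\leq V_k$. The supports $K_k$ of these measures increase and lie in $\mathcal C$. Each $K_k$ has at most $V_k$ points, at least $s_k$ apart. Let $K$ be the closure of their union. It lies within $r_k$ of $K_k$.

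The functions $F_k(z)=\int(z-t)^{-1}d\sigma_k(t)$ satisfy $|F_k|\leq V_k/d$ and $|F_{k+1}-F_k|\leq V_{k+1}r_k/d^2$. So they converge off $K$ to a function $F$ with $F(z)\sim1/z$ at $\infty$, and
\begin{equation}
\label{tail}
|F-F_k|\leq2V_{k+1}r_k/d^2.
\end{equation}
Where $r_{k+1}\leq d\leq r_k$, comparison with $F_{k+2}$ gives $|F|\leq V_{k+2}/d+1$. Together with \eqref{rk}, this shows that
\begin{equation}
\label{Fb}
|F|\leq Cd^{-1}\log(2+1/d).
\end{equation}
Similarly, $b_n\leq CV_{k+1}$ when $r_{k+1}\leq2^{-n}\leq r_k$, so $b_n=O(\log n)$.

For $p\in K_k$, let $I_{k,p}=[p+2r_k,\,p+3r_k]$. On this interval $d\geq r_k$. We estimate separately the poles of $F_{k+1}$ near $p$, its other poles, and the remainder \eqref{tail}:
\[
\int_{I_{k,p}}|F|\,dt\leq|\sigma_k(\{p\})|\Bigl(\frac23\Bigr)^{N_k}+\frac{2V_{k+1}r_k}{s_k}+\frac{2V_{k+2}r_{k+1}}{r_k}.
\]
By \eqref{rk}, the sum over $p\in K_k$ is $O(2^{-k})$.

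Now let $a_n=\lceil3\log n\rceil$. Put $\ell_I=1$ if $I$ lies in some $I_{k,p}$, and $\ell_I=n^{-3}$ for the other Whitney intervals of length $2^{-n}$. By \eqref{Fb}, the latter contribute $O(\sum_nb_nn^{-2})<\infty$ to $\int_E|F|\,dt$. So $F\in\cR(E)$ by Lemma \ref{whitney}. For every $k$, each point of $K$ lies within $4r_k$ of an interval of $E$ of length at least $cr_k$. Hence $E$ is weakly homogeneous. Since $a_nb_n=O(\log^2n)$, the bound in (b) follows from \eqref{Wex}.
\end{proof}

The same construction shows that \eqref{liminf} is not necessary. Take $K=\{0\}$, $\ell_I=1/n$ and $a_n=\lceil\log n\rceil$. Then $E$ has density zero at the origin, so $X=\{0\}$. But \eqref{logsq} and \eqref{wtest} both hold, and Theorem \ref{wiener} gives the direct Cauchy theorem.

\begin{thebibliography}{99}
\small

\bibitem{Car} L. Carleson, On $H^\infty$ in multiply connected domains, in \emph{Conference on Harmonic Analysis in Honor of Antoni Zygmund}, Vol.~II, Wadsworth, 1983, 349--372.

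\bibitem{C} J. S. Christiansen, Dynamics in the Szeg\H{o} class and polynomial asymptotics, \emph{J. Anal. Math.} 137 (2019), 723--749; arXiv:1602.04033.

\bibitem{CSYZ} J. S. Christiansen, B. Simon, P. Yuditskii and M. Zinchenko, Asymptotics of Chebyshev polynomials, II. DCT subsets of $\R$, \emph{Duke Math. J.} 168 (2019), 325--349.

\bibitem{Do} Y. Domar, On the existence of a largest subharmonic minorant of a given function, \emph{Ark. Mat.} 3 (1957), 429--440.

\bibitem{Dy} E. M. Dyn'kin, The pseudoanalytic extension, \emph{J. Anal. Math.} 60 (1993), 45--70.

\bibitem{EY} A. Eremenko and P. Yuditskii, Comb functions, \emph{Contemp. Math.} 578 (2012), 99--118.

\bibitem{HP} R. Harvey and J. Polking, Removable singularities of solutions of linear partial differential equations, \emph{Acta Math.} 125 (1970), 39--56.

\bibitem{Has} M. Hasumi, \emph{Hardy Classes on Infinitely Connected Riemann Surfaces}, Lecture Notes in Math. 1027, Springer, 1983.

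\bibitem{Hay} W. K. Hayman, Slowly growing integral and subharmonic functions, \emph{Comment. Math. Helv.} 34 (1960), 75--84.

\bibitem{JM} P. W. Jones and D. E. Marshall, Critical points of Green's function, harmonic measure, and the corona problem, \emph{Ark. Mat.} 23 (1985), 281--314.

\bibitem{Li} L. Li, Reflectionless measures with singular continuous components on Widom sets, arXiv:2609.27133.

\bibitem{NVY} F. Nazarov, A. Volberg and P. Yuditskii, Reflectionless measures with a point mass and singular continuous component, arXiv:0711.0948.

\bibitem{PY} F. Peherstorfer and P. Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, \emph{J. Anal. Math.} 89 (2003), 113--154.

\bibitem{PR} A. Poltoratski and C. Remling, Reflectionless Herglotz functions and Jacobi matrices, \emph{Comm. Math. Phys.} 288 (2009), 1007--1021.

\bibitem{SY} M. Sodin and P. Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, \emph{J. Geom. Anal.} 7 (1997), 387--435.

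\bibitem{VY} A. Volberg and P. Yuditskii, Kotani--Last problem and Hardy spaces on surfaces of Widom type, \emph{Invent. Math.} 197 (2014), 683--740; arXiv:1210.7069.

\bibitem{Y} P. Yuditskii, On the direct Cauchy theorem in Widom domains: positive and negative examples, \emph{Comput. Methods Funct. Theory} 11 (2011), 395--414; arXiv:1007.4901.

\end{thebibliography}

\end{document}
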